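\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\e{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Birkhoff coordinates for the BO equation]{A short construction of Birkhoff coordinates for the Benjamin--Ono equation on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37K15 primary, 47B35 secondary}
\keywords{Benjamin--Ono equation, Birkhoff coordinates, Lax operator, Toeplitz operators}

\begin{abstract}
We give a short, self-contained proof of the theorem of G\'erard and Kappeler that the Benjamin--Ono equation on the torus has global Birkhoff coordinates on the space of real $L^2$ functions of mean zero. The proof uses neither finite gap potentials nor an inversion formula. An elementary commutator identity shows that the Hamiltonian flow of each action rotates one coordinate and fixes the others. The canonical relations hold at even potentials by symmetry, and these flows carry them to all potentials. Surjectivity then follows by integrating the Hamiltonian vector fields of the coordinates.
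\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the periodic Benjamin--Ono (BO) equation \cite{Benj,Ono},
$$
\partial_t u=\partial_x\big(|\partial_x|u-u^2\big),\qquad x\in\T:=\R/2\pi\Z ,
$$
where $u$ is real valued and $|\partial_x|$ is the Fourier multiplier with symbol $|n|$. Its phase space will be $L^2_{r,0}$, the space of real square integrable functions on $\T$ of mean zero. The equation is generated by the Hamiltonian
$$
\mathcal H(u):=\frac1{2\pi}\int_0^{2\pi}\Big(\frac12\big(|\partial_x|^{1/2}u\big)^2-\frac13u^3\Big)dx ,
$$
whose domain is $H^{1/2}_{r,0}:=H^{1/2}\cap L^2_{r,0}$, and by the Gardner bracket
$$
\{F,G\}:=\frac1{2\pi}\int_0^{2\pi}(\partial_x\nabla F)\,\nabla G\,dx .
$$
Let $h^s_+$ be the space of complex sequences $z=(z_n)_{n\ge1}$ for which $\|z\|_s^2:=\sum n^{2s}|z_n|^2$ is finite. Our aim is a simple proof of the following result of G\'erard and Kappeler \cite[Theorem 1]{GK}.

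\begin{theorem}\label{main}
There is a homeomorphism $\Phi:L^2_{r,0}\to h^{1/2}_+$, $u\mapsto(\zeta_n(u))_{n\ge1}$, with the following properties.
\begin{itemize}
\item[(B1)] Each $\zeta_n:L^2_{r,0}\to\C$ is real analytic.
\item[(B2)] Each $\nabla\zeta_n$ is a real analytic map $L^2_{r,0}\to H^1$. Thus the brackets of the coordinates are defined everywhere, and
$$
\{\zeta_n,\overline{\zeta_p}\}=-i\delta_{np},\qquad \{\zeta_n,\zeta_p\}=0,\qquad n,p\ge1 .
$$
\item[(B3)] $\Phi(H^{1/2}_{r,0})=h^1_+$. On this space $\mathcal H\circ\Phi^{-1}$ is real analytic and is a function of the actions alone:
$$
\mathcal H\circ\Phi^{-1}(z)=\sum_{n\ge1}n^2|z_n|^2-\sum_{n\ge1}\Big(\sum_{k\ge n}|z_k|^2\Big)^2 .
$$
\end{itemize}
\end{theorem}

\begin{remark}
The map $\Phi$ is the one defined in \cite{GK}, but no result of that paper is assumed. We rely only on textbook operator theory \cite{Kato} and on the Cauchy--Lipschitz theorem in Banach spaces. The explicit description of finite gap potentials, a further result of \cite{GK}, is neither needed nor reproved.
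\end{remark}

\noindent{\em Outline of the proof of Theorem \ref{main}:}
In Sections \ref{Lax}--\ref{Birkhoff} we define $\Phi$ from the spectral data of the Lax operator $L_u$, prove the identity $\|u\|^2=2\|\Phi(u)\|_{1/2}^2$ and the formula for $\mathcal H$, and show that $\Phi$ is one to one. The rest of the proof has four steps.

First, $\zeta_n$ is an analytic function of one bounded selfadjoint operator, a resolvent of $L_u$. This single observation gives analyticity, the $H^1$ regularity of $\nabla\zeta_n$, and weak continuity. It follows that $\Phi$ is a homeomorphism onto a closed set (Section \ref{Analyticity}).

Second, the Hamiltonian vector field of a single eigenvalue has a Lax pair, which can be checked in a few lines (Lemma \ref{laxpair}). It shows that the flow of $|\zeta_k|^2$ rotates $\zeta_k$ and fixes the other coordinates.

Third, at a potential with real coordinates, this fact and the reflection $x\mapsto-x$ determine the brackets. The Jacobi identity transports the result along the rotations (Proposition \ref{canonical}).

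Fourth, the canonical relations imply that the flows of linear combinations of $\zeta_n,\overline{\zeta_n}$ translate the coordinates. Hence the range of $\Phi$ is dense as well as closed (Section \ref{Proof}).

\medskip
\noindent{\em Related work:}
The Lax operator goes back to Nakamura \cite{Nak} and Bock--Kruskal \cite{BK}. The generating function of Section \ref{Trace} was introduced by Nazarov--Sklyanin \cite{NS}, and its product representation was studied by Moll \cite{Moll} and in \cite{GK}. Sections \ref{Lax}--\ref{Birkhoff} follow \cite{GK}, with shortcuts in the trace formulae and in the proof of injectivity. In particular, the use of the shift, the rank one trace computation, the normalisation of the eigenfunctions and the reflection symmetry all come from there.

The main difference lies in (B2) and surjectivity. In \cite{GK} both are obtained by identifying the finite gap potentials with certain rational functions, proving that $\Phi$ is a symplectic diffeomorphism on each finite gap manifold, and passing to the limit. This requires an inversion formula, Cauchy determinants and Hankel operators, none of which appears below. Our Section \ref{Brackets} does borrow two ideas from that proof. One is to follow the phases of the eigenfunctions along a Lax flow; \cite{GK} does so for the flow of the generating function, and Lemma \ref{laxpair} is the analogue for one eigenvalue of the Lax pair found there. The other is that even potentials form a Lagrangian subspace. Modifying a Lax pair by a function of $L_u$, and commuting it with the shift, are familiar from G\'erard \cite{Ger} and Killip--Laurens--Vi\c san \cite{KLV}. Proving surjectivity by flows is a classical device of inverse spectral theory, see P\"oschel--Trubowitz \cite{PT} and Kappeler--P\"oschel \cite{KP}.

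G\'erard, Kappeler and Topalov extended $\Phi$ to $H^s$, $s>-1/2$, and proved that it is an analytic diffeomorphism \cite{GKT1,GKT2}; these papers build on \cite{GK}. Badreddine \cite{Bad} recently constructed an analogous homeomorphism for the Calogero--Sutherland DNLS equation, obtaining surjectivity from an explicit inverse on finite gap data. We know of no earlier proof of Theorem \ref{main} that avoids finite gap potentials.

\medskip
\noindent{\em Notation:}
We write $\langle f,g\rangle:=\frac1{2\pi}\int_0^{2\pi}fg\,dx$, $\langle f|g\rangle:=\langle f,\overline g\rangle$ and $\|f\|^2:=\langle f|f\rangle$. The Hardy space $L^2_+$ is the closed span of $e_k:=e^{ikx}$, $k\ge0$, the orthogonal projector onto it is $\Pi$, and $H^s_+:=H^s\cap L^2_+$. On $L^2_+$ we use the operators
$$
D:=-i\partial_x,\qquad T_vh:=\Pi(vh),\qquad Sh:=e^{ix}h .
$$
The gradient of $F:L^2_{r,0}\to\C$ is the function $\nabla F$ of mean zero such that $dF[v]=\langle\nabla F,v\rangle$ for $v\in L^2_{r,0}$. Differentials are extended $\C$-linearly. With $X_F:=\partial_x\nabla F$ we have $\{F,G\}=dG[X_F]$. We call $F$ {\em regular} if $F:L^2_{r,0}\to\C$ and $\nabla F:L^2_{r,0}\to H^1$ are real analytic. All potentials $u$ belong to $L^2_{r,0}$.

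\section{The Lax operator and its compression}\label{Lax}

The Lax operator is $L\equiv L_u:=D-T_u$, acting on $L^2_+$ with domain $H^1_+$. Given $r>0$, choose $c>0$ with $r^2\sum_{k\ge0}(k+c)^{-2}\le1/4$. For $\|u\|<r$ and $\lambda\ge c$, the Cauchy--Schwarz inequality gives
$$
\|T_u(D+\lambda)^{-1}h\|\le\|u\|\,\|(D+\lambda)^{-1}h\|_{L^\infty}\le\tfrac12\|h\| .
$$
Hence $L_u$ is selfadjoint by the Kato--Rellich theorem, its spectrum lies in $(-c,\infty)$, and
\begin{equation}\label{A}
A_u:=(L_u+c)^{-1}=(D+c)^{-1}\sum_{j\ge0}\big(T_u(D+c)^{-1}\big)^j
\end{equation}
defines a bounded, real analytic map from the ball $\|u\|<r$ to $\mathcal L(L^2_+,H^1_+)$. In particular $A_u$ is positive and compact on $L^2_+$. We list the eigenvalues of $L$, with multiplicity, as $\lambda_0\le\lambda_1\le\cdots$. Positive selfadjoint operators with the same domain have the same form domain, so the form domain of $L$ is $H^{1/2}_+$.

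The shift $S$ maps $L^2_+$ unitarily onto the hyperplane $1^\perp$, and
\begin{equation}\label{shift}
SS^*=I-\langle\,\cdot\,|1\rangle1,\qquad S^*LS=L+I ,
\end{equation}
since $S^*DS=D+I$ and $S^*T_uS=T_u$. Let $L':=SS^*L|_{1^\perp}$ be the compression of $L$ to $1^\perp$. By \eqref{shift}, the eigenvalues of $L'$ are the numbers $\lambda_n+1$, and its eigenfunctions are the images under $S$ of those of $L$.

\begin{lemma}\label{interlacing}
For every $n\ge0$, $\lambda_n+1\le\lambda_{n+1}$ and $\lambda_n\le n$.
\end{lemma}

\begin{proof}
The span of eigenfunctions for $\lambda_0,\dots,\lambda_{n+1}$ meets $1^\perp$ in a space of dimension at least $n+1$. The min-max principle for $L'$ then gives the first inequality. Thus $s_n:=n-\lambda_n$ is nonincreasing. As $u$ has mean zero, the min-max principle also gives
$$
\sum_{n<N}\lambda_n\le\sum_{n<N}\langle Le_n|e_n\rangle=\sum_{n<N}n .
$$
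A nonincreasing sequence with nonnegative partial sums is nonnegative.
\end{proof}

So the eigenvalues of $L$ and of $L'$ are simple. Let $P_n$ be the orthogonal projector onto $\ker(L-\lambda_n)$. The gaps
$$
\gamma_n:=\lambda_n-\lambda_{n-1}-1=s_{n-1}-s_n,\qquad n\ge1,
$$
are nonnegative, and $\sum\gamma_n\le s_0<\infty$.

\section{Product and trace formulae}\label{Trace}

In this section we express $\|P_n1\|$, $\|u\|$ and $\mathcal H(u)$ in terms of the gaps. We do so by means of the generating function
$$
m(\lambda):=\langle(L+\lambda)^{-1}1|1\rangle=\sum_{n\ge0}\frac{\|P_n1\|^2}{\lambda_n+\lambda}.
$$

\begin{proposition}\label{product}
As meromorphic functions on $\C$,
\begin{equation}\label{prod}
m(\lambda)=\frac1{\lambda_0+\lambda}\prod_{n\ge1}\frac{\lambda_{n-1}+1+\lambda}{\lambda_n+\lambda}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\lambda>-\lambda_0$, $R_\lambda:=(L+\lambda)^{-1}$ and $w:=R_\lambda1$. Then
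$$
R_\lambda-SR_{\lambda+1}S^*=\frac{\langle\,\cdot\,|w\rangle}{m(\lambda)}\,w .
$$
Indeed, both sides map $1$ to $w$, and by \eqref{shift} both vanish on $(L+\lambda)SH^1_+$. These vectors span $L^2_+$, because $\langle w|1\rangle=m(\lambda)>0$ implies $H^1_+=\C w\oplus SH^1_+$.

Summing the diagonal entries of this identity over $e_0,\dots,e_N$, we get
$$
\sum_{k<N}\langle(R_\lambda-R_{\lambda+1})e_k|e_k\rangle+\langle R_\lambda e_N|e_N\rangle=\frac1{m(\lambda)}\sum_{k\le N}|\langle e_k|w\rangle|^2 .
$$
As $N\to\infty$, $\langle R_\lambda e_N|e_N\rangle\to0$ since $R_\lambda$ is compact. The trace of the positive operator $R_\lambda-R_{\lambda+1}$ may be computed in an eigenbasis, so
$$
\sum_{n\ge0}\Big(\frac1{\lambda_n+\lambda}-\frac1{\lambda_n+1+\lambda}\Big)=\frac{\|w\|^2}{m(\lambda)}=-\frac{m'(\lambda)}{m(\lambda)} .
$$
The product in \eqref{prod} converges because its factors are $1-\gamma_n/(\lambda_n+\lambda)$. We have shown that the two sides of \eqref{prod} have the same logarithmic derivative, and both are asymptotic to $1/\lambda$ as $\lambda\to+\infty$.
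\end{proof}

Taking residues in \eqref{prod}, we obtain, for $n\ge1$,
\begin{equation}\label{residues}
\|P_01\|^2=\kappa_0,\qquad\|P_n1\|^2=\gamma_n\kappa_n,
\end{equation}
where
$$
\kappa_0:=\prod_{p\ge1}\frac{\lambda_{p-1}+1-\lambda_0}{\lambda_p-\lambda_0},\qquad
\kappa_n:=\frac1{\lambda_n-\lambda_0}\prod_{1\le p\ne n}\frac{\lambda_{p-1}+1-\lambda_n}{\lambda_p-\lambda_n}.
$$
Every factor is positive by Lemma \ref{interlacing}, and $\sum\gamma_p<\infty$. Hence $\kappa_n>0$ for all $n\ge0$.

\begin{proposition}\label{traces}
For every $u\in L^2_{r,0}$,
$$
\lambda_n=n-\sum_{k>n}\gamma_k,\qquad\|u\|^2=2\sum_{n\ge1}n\gamma_n .
$$
Moreover, $u\in H^{1/2}$ if and only if $\sum n^2\gamma_n<\infty$, and in that case
$$
\mathcal H(u)=\sum_{n\ge1}n^2\gamma_n-\sum_{n\ge1}\Big(\sum_{k\ge n}\gamma_k\Big)^2 .
$$
\end{proposition}

\begin{proof}
Consider two positive, locally finite measures on $[\lambda_0,\infty)$: the measure $d\nu:=\sum_{n\ge0}{\bf 1}_{[\lambda_n,n]}(t)\,dt$, and the spectral measure $\sigma$ of $L$ for the vector $h:=\Pi u=-L1$. Since $s_n$ is bounded, \eqref{prod} gives, for large $\lambda>0$,
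$$
\log\big(\lambda m(\lambda)\big)=\sum_{n\ge0}\log\frac{(n+\lambda)(\lambda_n+1+\lambda)}{(\lambda_n+\lambda)(n+1+\lambda)}=\int\frac{d\nu(t)}{(t+\lambda)(t+1+\lambda)} .
$$
On the other hand, $\frac\lambda{t+\lambda}=1-\frac t\lambda+\frac{t^2}{\lambda(t+\lambda)}$ and $\langle L1|1\rangle=0$, so that $\lambda m(\lambda)=1+\frac1\lambda\int\frac{d\sigma(t)}{t+\lambda}$. Therefore
\begin{equation}\label{compare}
\int\frac{\lambda^2\,d\nu(t)}{(t+\lambda)(t+1+\lambda)}=\int\frac{\lambda\,d\sigma(t)}{t+\lambda}+O(\lambda^{-2}).
\end{equation}
As $\lambda\to\infty$, the integrands tend to $1$, increasingly for $t\ge0$ and uniformly on $[\lambda_0,0]$. Hence $\nu$ and $\sigma$ have the same mass:
$$
\sum_{n\ge0}s_n=\|h\|^2=\tfrac12\|u\|^2 .
$$
In particular $s_n\to0$, so $s_n=\sum_{k>n}\gamma_k$. The first two formulae follow.

Now subtract \eqref{compare} from the common mass and multiply by $\lambda$:
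$$
\int\Big(\frac{\lambda t}{t+\lambda}+\frac\lambda{t+\lambda}\cdot\frac{\lambda(t+1)}{t+1+\lambda}\Big)d\nu(t)=\int\frac{\lambda t}{t+\lambda}\,d\sigma(t)+O(\lambda^{-1}).
$$
The same limiting argument yields the following identity in $(-\infty,+\infty]$,
$$
\int t\,d\sigma=\int(2t+1)\,d\nu=\sum_{n\ge0}\big((2n+1)s_n-s_n^2\big)=\sum_{n\ge1}n^2\gamma_n-\sum_{n\ge0}s_n^2 .
$$
The left side is finite exactly when $h$ lies in the form domain $H^{1/2}_+$. It then equals $\|D^{1/2}h\|^2-\langle u,|h|^2\rangle$. This is $\mathcal H(u)$, because $u=h+\overline h$ and $h^3$ has mean zero.
\end{proof}

\section{The Birkhoff map}\label{Birkhoff}

We now define $\Phi$ and prove that it is one to one. The next lemma serves to fix the phases of the eigenfunctions.

\begin{lemma}\label{nonzero}
Let $n\ge1$, and let $g$ and $f$ be eigenfunctions of $L$ for $\lambda_{n-1}$ and $\lambda_n$ respectively. Then $\langle Sg|f\rangle\ne0$.
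\end{lemma}

\begin{proof}
If $\gamma_n=0$, then $f\perp1$ by \eqref{residues}. So $f$ is an eigenfunction of $L'$ for the simple eigenvalue $\lambda_{n-1}+1$, and is a multiple of $Sg$.

Let $\gamma_n>0$. By \eqref{shift}, $(L-\lambda_{n-1}-1)Sg$ is a constant $b$, and $b\ne0$ because $\lambda_{n-1}+1$ is not an eigenvalue of $L$. Thus $\gamma_n\langle Sg|f\rangle=b\langle1|f\rangle$, which is nonzero by \eqref{residues}.
\end{proof}

Since also $P_01\ne0$, the formulae
\begin{equation}\label{fn}
f_0:=\frac{P_01}{\|P_01\|},\qquad f_{n+1}:=\frac{P_{n+1}Sf_n}{\|P_{n+1}Sf_n\|}
\end{equation}
define an orthonormal basis of eigenfunctions. It satisfies $\langle1|f_0\rangle>0$ and $\langle f_{n+1}|Sf_n\rangle>0$. We set
$$
\zeta_n:=\frac{\langle1|f_n\rangle}{\sqrt{\kappa_n}}\quad(n\ge1),\qquad\Phi(u):=(\zeta_n(u))_{n\ge1}.
$$
By \eqref{residues} and Proposition \ref{traces}, $\Phi$ takes values in $h^{1/2}_+$, and
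\begin{equation}\label{Parseval}
|\zeta_n|^2=\gamma_n,\qquad\|u\|^2=2\|\Phi(u)\|_{1/2}^2 .
\end{equation}

\begin{proposition}\label{injective}
The map $\Phi$ is one to one.
\end{proposition}

\begin{proof}
Let $\Phi(u)=\Phi(v)$. Then $u$ and $v$ have the same gaps. By Proposition \ref{traces} they have the same $\lambda_n$, hence the same $\kappa_n$ and the same $\langle1|f_n\rangle$, for all $n\ge0$. The unitary operator $U$ defined by $Uf_n(u)=f_n(v)$ thus satisfies $UL_u=L_vU$ and $U1=1$.

It follows that $U$ intertwines $L'_u$ and $L'_v$. Their eigenvalues are simple, so $USf_n(u)=c_nSf_n(v)$ with $|c_n|=1$. Taking the inner product with $Uf_{n+1}(u)=f_{n+1}(v)$ shows that $c_n>0$, so $c_n=1$. Hence $US=SU$. Together with $U1=1$ this forces $U=I$, and $\Pi u=-L_u1=-L_v1=\Pi v$.
\end{proof}

Finally, let $u_*(x):=u(-x)$. The antiunitary map $Jh(x):=\overline{h(-x)}$ of $L^2_+$ fixes $1$, commutes with $S$, and satisfies $JL_u=L_{u_*}J$. So $u$ and $u_*$ have the same eigenvalues, $f_n(u_*)=Jf_n(u)$ by \eqref{fn}, and
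\begin{equation}\label{reflection}
\zeta_n(u_*)=\overline{\zeta_n(u)} .
\end{equation}

\section{Analyticity and weak continuity}\label{Analyticity}

All the regularity we need comes from viewing the spectral data as functions of the operator $A_u$ in \eqref{A}.

\begin{proposition}\label{analytic}
The functionals $\lambda_n$, $\kappa_n$ and $\zeta_n$ are regular and weakly sequentially continuous on $L^2_{r,0}$. The maps $f_n:L^2_{r,0}\to H^1_+$ are real analytic.
\end{proposition}

\begin{proof}
Fix $u_0$ and any $r>\|u_0\|$, and consider potentials in the ball $\|u\|<r$. Let $\mathcal S$ be the real Banach space of bounded selfadjoint operators on $L^2_+$. Let $F$ be one of $\lambda_n,\kappa_n,\zeta_n,f_n$, where $f_n$ is regarded as $L^2_+$-valued. We claim that there is a real analytic map $\widetilde F$ on a neighbourhood $\mathcal V$ of $A_{u_0}$ in $\mathcal S$ such that
\begin{equation}\label{factor}
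F(u)=\widetilde F(A_u)\qquad\text{whenever }A_u\in\mathcal V .
\end{equation}

The eigenvalues of $A_u$, in decreasing order, are $(\lambda_p+c)^{-1}$. By the min-max principle each differs from the corresponding eigenvalue of $A_{u_0}$ by at most $\|A_u-A_{u_0}\|$. They are simple and isolated, so the Riesz integral expresses $P_p$, and then $(\lambda_p+c)^{-1}=\operatorname{Tr}(A_uP_p)$, in the form \eqref{factor}. By \eqref{fn} the same holds for $f_n$, and by \eqref{residues} for $\kappa_0$.

For $n\ge1$, let $\Gamma$ be the positively oriented circle having as a diameter the segment $[-\lambda_n(u_0)-\frac12,\,-\lambda_{n-1}(u_0)-\frac12]$. For $A_u$ near $A_{u_0}$, it encloses $-\lambda_n$ and $-\lambda_{n-1}-1$, and the points $-\lambda_p$, $p\ne n$, lie outside. Whether or not $\gamma_n$ vanishes, \eqref{prod} gives
$$
\kappa_n=-\frac1{2\pi i}\oint_\Gamma\frac{m(\lambda)\,d\lambda}{\lambda_{n-1}+1+\lambda},\qquad
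m(\lambda)=\big\langle(I+(\lambda-c)A_u)^{-1}A_u1\,\big|\,1\big\rangle .
$$
This has the form \eqref{factor}. As $\kappa_n(u_0)>0$, so does $\zeta_n$, and the claim is proved.

By \eqref{A} and \eqref{factor}, $F$ is real analytic. The identity $f_n=(\lambda_n+c)A_uf_n$ shows that $f_n$ is also real analytic with values in $H^1_+$.

Next, for $A,A'\in\mathcal L(L^2_+,H^1_+)$ and $g,h\in L^2_+$ we have $\langle T_vA'g|Ah\rangle=\langle v,(A'g)\overline{Ah}\rangle$. Since $H^1$ is an algebra,
\begin{equation}\label{trilinear}
\|A^*T_vA'\|_{L^2_+\to L^2_+}\le C\|v\|_{H^{-1}}\|A\|_{L^2_+\to H^1_+}\|A'\|_{L^2_+\to H^1_+}.
\end{equation}
We apply this to
$$
A_u-A_{u_0}=A_uT_{u-u_0}A_{u_0},\qquad dA_u[v]=A_uT_vA_u .
$$
If $u_j\rightharpoonup u_0$ in $L^2$, take $r>\sup\|u_j\|$. Then $u_j\to u_0$ in $H^{-1}$, so $A_{u_j}\to A_{u_0}$ in $\mathcal S$, and $F(u_j)\to F(u_0)$ by \eqref{factor}.

Finally, \eqref{A} and \eqref{trilinear} show that $u\mapsto dA_u$ is real analytic with values in $\mathcal L(H^{-1}_{r,0},\mathcal S)$, where $H^{-1}_{r,0}$ is the closure of $L^2_{r,0}$ in $H^{-1}$. For scalar $F$, the differential $dF(u)=d\widetilde F(A_u)\circ dA_u$ is therefore real analytic with values in $\mathcal L(H^{-1}_{r,0},\C)$. By duality, $\nabla F$ is real analytic with values in $H^1$.
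\end{proof}

Differentiating $Lf_n=\lambda_nf_n$ in a direction $v\in L^2_{r,0}$, we get
\begin{equation}\label{variation}
(L-\lambda_n)\,df_n[v]=T_vf_n+d\lambda_n[v]\,f_n .
\end{equation}
The inner product with $f_n$ gives $d\lambda_n[v]=-\langle|f_n|^2,v\rangle$, so that
\begin{equation}\label{Xlambda}
X_{\lambda_n}=-\partial_x|f_n|^2 .
\end{equation}

\begin{corollary}\label{closed}
The map $\Phi$ is a homeomorphism onto a closed subset of $h^{1/2}_+$.
\end{corollary}

\begin{proof}
If $u_j\to u$, then the components of $\Phi(u_j)$ converge to those of $\Phi(u)$, and so does the norm, by \eqref{Parseval}. Hence $\Phi(u_j)\to\Phi(u)$.

Conversely, suppose that $\Phi(u_j)\to z$ in $h^{1/2}_+$. By \eqref{Parseval}, $(u_j)$ is bounded. Any weak limit point $u$ satisfies $\Phi(u)=z$ by weak continuity, so it is unique by Proposition \ref{injective}. Thus $u_j\rightharpoonup u$. Since $\|u_j\|\to\|u\|$ by \eqref{Parseval}, the convergence is strong.
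\end{proof}

\begin{corollary}\label{dense}
For every $n\ge1$, the open set $\{\zeta_n\ne0\}$ is dense in $L^2_{r,0}$.
\end{corollary}

\begin{proof}
By analyticity it suffices to find one point in it. For $u=2\e\cos nx$ we have $\lambda_n\langle1|f_n\rangle=\langle L1|f_n\rangle=-\e\langle e_n|f_n\rangle$. This is nonzero for small $\e\ne0$, since $f_n\to e_n$ as $\e\to0$.
\end{proof}

\section{The canonical relations}\label{Brackets}

The purpose of this section is to prove (B2). We start with a Lax pair for the vector field \eqref{Xlambda}. Since $f_k\in H^1_+$, the operators $T_{f_k}$ and $T_{\overline{f_k}}=T_{f_k}^*$ are bounded on $L^2_+$ and preserve $H^1_+$.

\begin{lemma}\label{laxpair}
Let $k\ge0$, $f:=f_k$ and $K:=T_fT_{\overline f}$. Then $K-SKS^*=P_k$, and
$$
[L,K]=T_{D|f|^2}\qquad\text{on }H^1_+ .
$$
\end{lemma}

\begin{proof}
As $S$ commutes with $T_f$, we have $K-SKS^*=T_f(I-SS^*)T_f^*=\langle\,\cdot\,|f\rangle f$.

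Put $q:=(I-\Pi)(uf)$. Then $\overline q\in L^2_+$, and the eigenvalue equation reads $Df=(u+\lambda_k)f-q$. The Leibniz rule gives
$$
D|f|^2=\overline qf-q\overline f,\qquad(L-\lambda_k)(fg)=fDg-\Pi(qg)\quad(g\in H^1_+).
$$
Let $g,h\in H^1_+$, and use the second identity with $T_{\overline f}g$ in place of $g$. Since $\overline qh\in L^2_+$, we have $\langle qT_{\overline f}g|h\rangle=\langle\overline fg|\overline qh\rangle$, and so
$$
\langle(L-\lambda_k)Kg|h\rangle=\langle DT_{\overline f}g|T_{\overline f}h\rangle-\langle q\overline fg|h\rangle .
$$
The first term on the right is a Hermitian form in $(g,h)$. Subtracting the adjoint identity, we obtain $\langle[L,K]g|h\rangle=\langle(\overline qf-q\overline f)g|h\rangle$.
\end{proof}

\begin{proposition}\label{actions}
For all $k,n\ge1$, $\ \{\gamma_k,\zeta_n\}=i\delta_{kn}\zeta_n$.
\end{proposition}

\begin{proof}
Fix $u$ and $k\ge0$, and let a dot denote the derivative at $u$ in the direction $X:=X_{\lambda_k}(u)$. By Lemma \ref{laxpair} and \eqref{Xlambda}, the skew-adjoint operator $B:=-iSKS^*=-i(K-P_k)$ satisfies
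$$
T_X=[L,B],\qquad B1=0,\qquad SB-BS=iSP_k .
$$
The first relation turns \eqref{variation} into $(L-\lambda_n)(\dot f_n-Bf_n)=\dot\lambda_nf_n$. Hence, for all $n\ge0$,
$$
\dot\lambda_n=0,\qquad\dot f_n=Bf_n+i\theta_nf_n ,
$$
where $\theta_n$ is real because $\|f_n\|=1$. Set $a_n:=\langle1|f_n\rangle$ and $\rho_n:=\langle f_{n+1}|Sf_n\rangle$. The other two relations give
$$
\dot a_n=-i\theta_na_n,\qquad\dot\rho_n=i(\theta_{n+1}-\theta_n-\delta_{kn})\rho_n .
$$
The functionals $a_0$ and $\rho_n$ are real and positive everywhere. So $\theta_0=0$ and $\theta_{n+1}=\theta_n+\delta_{kn}$. In other words, $\theta_n=1$ for $n>k$ and $\theta_n=0$ otherwise.

For $n\ge1$, differentiating $|a_n|^2=\gamma_n\kappa_n$ yields $\gamma_n\dot\kappa_n=0$, and hence $a_n\dot\kappa_n=0$. We conclude that
$$
\{\lambda_k,\zeta_n\}=\dot\zeta_n=\begin{cases}-i\zeta_n&\text{if }n>k,\\0&\text{if }n\le k.\end{cases}
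$$
The claim follows from $\gamma_k=\lambda_k-\lambda_{k-1}-1$.
\end{proof}

\begin{lemma}\label{flows}
Let $F$ be a real valued regular functional. Assume that $\{F,\zeta_n\}=i\omega_n\zeta_n+z_n$ for all $n\ge1$, with constants $\omega_n\in\R$, $z_n\in\C$ of which only finitely many are nonzero. Then the integral curves of $X_F$ in $L^2_{r,0}$ exist for all time, and along them $\frac d{dt}\zeta_n=i\omega_n\zeta_n+z_n$.
\end{lemma}

\begin{proof}
The vector field $X_F:L^2_{r,0}\to L^2_{r,0}$ is locally Lipschitz, and along a maximal integral curve $u(t)$ the stated equations hold. They show that $\Phi(u(t))$ would converge in $h^{1/2}_+$ at a finite endpoint of the interval of existence. By Corollary \ref{closed} so would $u(t)$, contradicting maximality.
\end{proof}

In particular, the flow of $\gamma_k$ is complete. It multiplies $\zeta_k$ by $e^{it}$ and fixes the other coordinates.

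\begin{proposition}\label{canonical}
For all $n,p\ge1$, the functionals $\alpha_{np}:=\{\zeta_n,\zeta_p\}$ and $\beta_{np}:=\{\overline{\zeta_n},\zeta_p\}-i\delta_{np}$ vanish on $L^2_{r,0}$.
\end{proposition}

\begin{proof}
These functionals are real analytic. By Corollary \ref{dense} it suffices to treat potentials $u$ with $\zeta_n(u)\zeta_p(u)\ne0$.

{\em Step 1: real coordinates.} Assume in addition that all coordinates of $u$ are real. Then $u=u_*$, by \eqref{reflection} and Proposition \ref{injective}. Differentiating \eqref{reflection} at $u$, we find that $g_j:=\nabla\zeta_j(u)$ satisfies $g_j(-x)=\overline{g_j(x)}$. So $g_j$ has real Fourier coefficients, and
$$
\{\overline{\zeta_n},\zeta_p\}(u)=-i\sum_{\ell\in\Z}\ell\,\widehat g_n(\ell)\,\widehat g_p(\ell).
$$
Thus $\beta_{np}(u)$ is symmetric in $(n,p)$, whereas $\alpha_{np}$ is antisymmetric. By the Leibniz rule and $\gamma_n=\zeta_n\overline{\zeta_n}$, Proposition \ref{actions} says that
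$$
\overline{\zeta_n}\,\alpha_{np}+\zeta_n\,\beta_{np}=0 .
$$
As $\zeta_n(u)$ is real and nonzero, $\alpha_{np}+\beta_{np}=0$ at $u$. Exchanging $n$ and $p$ gives $-\alpha_{np}+\beta_{np}=0$ at $u$. So both vanish there.

{\em Step 2: invariance under rotations.} For regular $F$ and $G$, an integration by parts gives
$$
d\{F,G\}[v]=d^2G[v,X_F]-d^2F[v,X_G].
$$
Second differentials are symmetric, so the Jacobi identity holds in the form
$$
d\{F,G\}[X_{\gamma_k}]=d\{\gamma_k,G\}[X_F]-d\{\gamma_k,F\}[X_G].
$$
Take $G=\zeta_p$, and $F=\zeta_n$ or $F=\overline{\zeta_n}$. By Proposition \ref{actions}, along the flow of $\gamma_k$,
$$
\tfrac d{dt}\alpha_{np}=i(\delta_{kp}+\delta_{kn})\alpha_{np},\qquad
\tfrac d{dt}\beta_{np}=i(\delta_{kp}-\delta_{kn})\beta_{np},
$$
where we used that $(\delta_{kp}-\delta_{kn})\delta_{np}=0$. Hence $|\alpha_{np}|$ and $|\beta_{np}|$ are constant along these flows.

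{\em Step 3: conclusion.} Let $\Phi(u)=z$ with $z_nz_p\ne0$. Following the flows of $\gamma_1,\dots,\gamma_N$ in turn, we reach a potential $u_N$ with
$$
\Phi(u_N)=(|z_1|,\dots,|z_N|,z_{N+1},z_{N+2},\dots).
$$
By Corollary \ref{closed}, $u_N$ converges to a potential $u_\infty$ with coordinates $(|z_j|)_{j\ge1}$. By Step 2 and continuity, $|\alpha_{np}|$ and $|\beta_{np}|$ take the same values at $u$ as at $u_\infty$. By Step 1 these values are $0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{Proof}

Properties (B1) and (B2) are contained in Propositions \ref{analytic} and \ref{canonical}. By Corollary \ref{closed}, $\Phi$ is a homeomorphism onto a closed subset of $h^{1/2}_+$. To see that it is onto, it is enough to show that its range contains every finitely supported sequence $z$. The functional
$$
F:=i\sum_{n\ge1}\big(\overline{z_n}\,\zeta_n-z_n\,\overline{\zeta_n}\big)
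$$
is real valued and regular, and $\{F,\zeta_p\}=z_p$ for all $p\ge1$ by Proposition \ref{canonical}. By Lemma \ref{flows}, the integral curve $u(t)$ of $X_F$ with $u(0)=0$ exists for all time. Since $\Phi(0)=0$, it satisfies $\Phi(u(t))=tz$. Hence $z=\Phi(u(1))$.

It remains to check (B3). As $\Phi$ is onto and $\gamma_n=|\zeta_n|^2$, Proposition \ref{traces} gives $\Phi(H^{1/2}_{r,0})=h^1_+$ and the stated formula for $\mathcal H\circ\Phi^{-1}$. Its quartic term is $\sum_{j,k}\min(j,k)|z_j|^2|z_k|^2\le\|z\|_{1/2}^4$. So $\mathcal H\circ\Phi^{-1}$ is a continuous polynomial on the real Hilbert space $h^1_+$, and in particular it is real analytic. \hfill$\square$

\end{document}
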